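\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}

\title{A short proof that subdivisions of $K_4$ on at least six vertices\\
are Ramsey size-linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Gishboliner and Sudakov proved that $R(H,F) = O(v(F)+e(F))$ for
every graph $F$ whenever $H$ is a subdivision of $K_4$ with at least $6$
vertices. We give a short, self-contained proof of this theorem, with an implied
constant linear in $v(H)$. The main step is a reduction to host graphs whose
minimum degree is a large multiple of their independence number. The reduction
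also gives a concise proof, which these authors asked for, of their bound for the
$5$-vertex subdivision of $K_4$ against bipartite graphs.
\end{abstract}

\section{Introduction}

Given graphs $H$ and $F$, let $R(H,F)$ denote their Ramsey number, the least $N$
for which every $H$-free graph $G$ on $N$ vertices has a copy of $F$ in its
complement $\overline{G}$. Goddard and Kleitman \cite{GK} and Sidorenko
\cite{Sidorenko} showed that $R(K_3,F) \leq 2e(F)+1$ if $F$ has no isolated
vertices. Following Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, one says
that $H$ is \emph{Ramsey size-linear} if $R(H,F) = O(e(F))$ for all such $F$. See
\cite{CFMPP,Wigderson} for recent work on this notion.

The graph $K_4$ is not Ramsey size-linear, since $R(K_4,K_n) \geq n^{5/2-o(1)}$
by a result of Spencer \cite{Spencer}. It was asked in \cite{EFRS} whether the
graph $K_4^*$, in which one edge of $K_4$ is replaced by a path of length two, is
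Ramsey size-linear. To our knowledge this is still open. Balister, Schelp and
Simonovits \cite{BSS} proved that subdividing an edge four times is enough, and
Brada\v{c}, Gishboliner and Sudakov \cite{BGS} then settled all proper
subdivisions of $K_4$ except $K_4^*$. Our purpose is to give a simpler proof of
their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $H$ be a subdivision of $K_4$ with $h \geq 6$ vertices, and let $F$ be a graph
with $m \geq 1$ edges and no isolated vertices. Then $R(H,F) \leq 2^{10}hm$.
\end{theorem}

Isolated vertices of $F$ can be placed anywhere, so it follows that
$R(H,F) \leq 2^{10}h \cdot e(F) + v(F)$ for every graph $F$.

The proof in \cite{BGS} works throughout in the original host graph, whose
degrees may be very uneven. To reach a contradiction it must find an independent
set whose size is comparable both to the degrees of its own vertices and to the
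average degree. This is arranged by three weighted averaging arguments, which are
combined with an edge-elimination process and with dependent random choice. We
use none of these. Instead we deal with $F$ once, at the start.
Lemma~\ref{lem:reduction} shows that if $\overline{G}$ has no copy of $F$, then
some induced subgraph of $G$ has minimum degree much larger than its independence
number. In that subgraph \emph{every} large set spans a subgraph of large minimum
degree, and $H$ can be built greedily around a single vertex.

For $K_4^*$, a linear bound against bipartite graphs was proved in \cite{BGS},
using regularization and a logarithmic gain in the independence number of graphs
with few triangles. A concise proof was asked for in \cite[Section~3]{BGS}. Our
lemmas give one in a few lines.

\begin{theorem}\label{thm:bipartite}
If $F$ is a bipartite graph with $m \geq 1$ edges and no isolated vertices, then
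$R(K_4^*,F) \leq 5120m$.
\end{theorem}

The remaining theorem of \cite{BGS} is an application of Theorem~\ref{thm:main}.
We include its deduction, which is essentially the original one, so that all
three results can be read in one place.

\begin{theorem}\label{thm:excess}
Every connected graph $H$ with $e(H) \leq v(H)+4$ satisfies $R(H,K_n) = O(n^3)$.
\end{theorem}

Several ingredients come from earlier work. Embedding $F$ greedily, with its
high-degree vertices first, is the method of \cite[Lemma~2.3]{BGS}, and
\cite[Claim~4.1]{BGS} is the closest precursor of Lemma~\ref{lem:reduction}. That
a failed greedy step produces a vertex of large degree is a standard observation,
used for instance in \cite{CFMPP}. The ideas of lengthening a path inside a
neighbourhood and of finding an edge between the tips of two diamonds are also
from \cite{BGS}, as is the configuration in Case~2 below. The new points are the
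reduction itself, obtained by deleting high-degree vertices at every dyadic
scale, and the resulting embedding of $H$.

Section~\ref{sec:prelim} contains three lemmas. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:main}, Theorem~\ref{thm:bipartite} in
Section~\ref{sec:bipartite} and Theorem~\ref{thm:excess} in
Section~\ref{sec:excess}, and we close with an open problem. We write $\delta(G)$
and $\alpha(G)$ for the minimum degree and the independence number of $G$, and
$N(x)$ for the neighbourhood of a vertex $x$. The parameters $h,k,t,K$ are
positive integers.

\section{Preliminary Lemmas}\label{sec:prelim}

We begin with the reduction. Note that its conclusion implies $\alpha(G') < t$,
because an independent set of size $t$ would give a copy of $F'$ in
$\overline{G'}$.

\begin{lemma}\label{lem:reduction}
Let $F$ be a graph with $m \geq 1$ edges and no isolated vertices. Let $G$ be a
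graph on $N = 128Km$ vertices such that $\overline{G}$ has no copy of $F$. Then
there are a subgraph $F'$ of $F$ with $t \geq 1$ vertices and a non-empty induced
subgraph $G'$ of $G$ such that $\delta(G') \geq Kt$ and $\overline{G'}$ has no
copy of $F'$.
\end{lemma}

\begin{proof}
List the vertices of $F$ as $x_1,\dots,x_n$, with degrees
$d_1 \geq \dots \geq d_n \geq 1$, and define $L$ by $2^{L-1} \leq n < 2^L$. For
$0 \leq j \leq L$, let $F_j$ be the subgraph of $F$ induced by
$\{x_i : i < 2^j\}$. For $j < L$, put $r_j = d_{2^j}$. Since $d_i \geq r_j$
whenever $2^{j-1} < i \leq 2^j$, we have
\[
\sum_{j=0}^{L-1} 2^j r_j \leq 2\sum_{i=1}^n d_i = 4m.
\]
Put $G_L = G$. For $j = L-1,\dots,0$, obtain $G_j$ from $G_{j+1}$ by deleting the
$16K2^jr_j$ vertices of largest degree in $G_{j+1}$. In total at most
$64Km = N/2$ vertices are deleted.

The graph $F_0$ has no vertices, and $F_L = F$. So there is $j$ such that
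$\overline{G_j}$ contains $F_j$ but $\overline{G_{j+1}}$ does not contain
$F_{j+1}$. Try to extend a copy of $F_j$ to a copy of $F_{j+1}$ inside
$\overline{G_j}$, one vertex at a time. We must get stuck at some $x_i$ with
$i \geq 2^j$. At this point at least $N/2 - n \geq N/4$ vertices of $G_j$ are
unused, as $n \leq 2m$. Each of them is adjacent in $G$ to the image of one of
the at most $r_j$ neighbours of $x_i$. Hence some vertex of $G_j$ has degree at
least $N/(4r_j)$ in $G_{j+1}$, and therefore so does every vertex deleted from
$G_{j+1}$ to form $G_j$.

Let $F' = F_{j+1}$ and $t = v(F') < 2^{j+1}$. We have shown that
\[
e(G_{j+1}) \geq \frac12 \cdot 16K2^jr_j \cdot \frac{N}{4r_j}
= K2^{j+1}N \geq Kt \cdot v(G_{j+1}).
\]
So repeatedly deleting vertices of degree less than $Kt$ from $G_{j+1}$ leaves a
non-empty graph $G'$, which has the required properties.
\end{proof}

For $X \subseteq V(G)$, the \emph{$k$-core} of $X$ is the set which remains after
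repeatedly deleting vertices with fewer than $k$ neighbours in the current set.
Each vertex of the $k$-core has at least $k$ neighbours in the $k$-core. The
following fact is standard.

\begin{lemma}\label{lem:core}
If $\alpha(G) \leq t$, then the $k$-core of any $X \subseteq V(G)$ contains all
but at most $kt$ vertices of $X$.
\end{lemma}

\begin{proof}
Colour the deleted vertices greedily, in the reverse order of deletion. This uses
at most $k$ colours, and each colour class has at most $t$ vertices.
\end{proof}

\noindent
The last lemma chooses the vertex around which we will build $H$.

\begin{lemma}\label{lem:hub}
Let $h \geq 5$, and let $G$ be a graph with $\alpha(G) \leq t$ and
$\delta(G) \geq 8ht$. Then there are a vertex $w$ and a set $A \subseteq N(w)$,
with $4ht \leq |A| \leq 8ht$ and $\delta(G[A]) \geq h$, such that one of the
following holds.
\begin{enumerate}[label=(\roman*)]
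\item Some vertex $u \neq w$ has three neighbours $x,y,z \in A$ with
$xy \in E(G)$.
\item There are vertices $u_0,\dots,u_t \notin A \cup \{w\}$ such that the sets
$N(u_i) \cap A$ are $t+1$ distinct edges of $G[A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge \emph{thin} if it lies in exactly one triangle. If $xy$ is thin, then
$y$ is not in the $2$-core of $N(x)$. By Lemma~\ref{lem:core}, each vertex is
therefore incident to at most $2t$ thin edges, and there are at most
$t \cdot v(G)$ thin edges in all. A thin edge lies inside exactly one
neighbourhood, so some neighbourhood $N(w)$ spans at most $t$ thin edges.

Let $A$ be the $h$-core of a set of $8ht$ neighbours of $w$. Then $|A| \geq 4ht$
by Lemma~\ref{lem:core}, and $G[A]$ has at least $h|A|/2 \geq 2t+1$ edges. Choose
distinct edges $e_0,\dots,e_t$ of $G[A]$ which are not thin. The ends of $e_i$
have a common neighbour $u_i \neq w$. If (i) fails, then $N(u_i) \cap A = e_i$
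for every $i$. In particular $u_i \notin A$, because $\delta(G[A]) > 2$, and so
(ii) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:reduction} with $K = 8h$, every graph on $2^{10}hm$ vertices
with no copy of $F$ in its complement has an induced subgraph $G'$ with
$\alpha(G') \leq t$ and $\delta(G') \geq 8ht$, for some $t$. So it suffices to
prove the following.

\begin{proposition}\label{prop:main}
Let $H$ be a subdivision of $K_4$ with $h \geq 6$ vertices. Then every graph $G$
with $\alpha(G) \leq t$ and $\delta(G) \geq 8ht$ contains a copy of $H$.
\end{proposition}

\begin{proof}
Put $D = 8ht$. By Lemma~\ref{lem:core}, any set of $Dt+1$ vertices has a
non-empty $D$-core. Passing to such a core if necessary, we may assume that
$v(G) \leq Dt+1$. Let $w$ and $A$ be given by Lemma~\ref{lem:hub}, so that
$D/2 \leq |A| \leq D$.

Once a branch vertex (a vertex of degree $3$) of $H$ has been chosen as the
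\emph{hub}, $H$ consists of a cycle through the other three branch vertices,
called the \emph{rim}, and three paths from the hub to these vertices, called the
\emph{spokes}. We will always map the hub to $w$. The next claim allows us to use
spokes which are too short.

\begin{claim}\label{claim:stretch}
Suppose that $G$ contains a copy $S$ of $H$, or of a graph obtained from $H$ by
shortening spokes, in which the hub is $w$ and its three neighbours lie in $A$.
Then $G$ contains a copy of $H$.
\end{claim}

\begin{proof}
If a spoke is too short, then $v(S) < h$. Let $wx$ be the first edge of this
spoke. Since $\delta(G[A]) \geq h$, the vertex $x$ has a neighbour
$x' \in A \setminus V(S)$. Replace the edge $wx$ by the path $wx'x$. The
neighbours of the hub still lie in $A$, so we can repeat this until all spokes
have the right length.
\end{proof}

\noindent
In each case below we find a subgraph $S$ as in Claim~\ref{claim:stretch}.

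\paragraph{Case 1: Exactly one edge of $K_4$ is subdivided.}
Take an end of this edge as the hub. Then the rim is a triangle, and the spokes
have lengths $1$, $1$ and $h-3 \geq 3$. If (i) holds in Lemma~\ref{lem:hub}, use
the rim $xyu$ and the spokes $wx$, $wy$, $wzu$. If (ii) holds, then two of
$u_0,\dots,u_t$, say $u$ and $u'$, are adjacent, because $\alpha(G) \leq t$.
Write $N(u) \cap A = \{x,y\}$, and let $z \notin \{x,y\}$ be a neighbour of $u'$
in $A$. Use the rim $xyu$ and the spokes $wx$, $wy$, $wzu'u$.

\medskip

For the other two cases we need one more set. Call a vertex \emph{rich} if it has
at least $h$ neighbours in $A$, and \emph{poor} otherwise. There are at most
$(h-1)(Dt+1) \leq hDt$ edges between $A$ and the poor vertices, so some $v \in A$
has at most $hDt/|A| \leq 2ht$ poor neighbours. Let $U$ be the $h$-core of the set
of rich neighbours of $v$ other than $w$. By Lemma~\ref{lem:core},
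\[
|U| \geq D - 2ht - 1 - ht \geq D/2.
\]
Thus $\delta(G[U]) \geq h$, every vertex of $U$ is rich and adjacent to $v$, and
$v,w \notin U$. The sets $U$ and $A$ may intersect.

\paragraph{Case 2: Two subdivided edges of $K_4$ have a common end.}
Take this end as the hub. Then two of the spokes have length at least $2$, and
the rim has some length $\ell \leq h-3$. Greedily find a path on $\ell-1$
vertices in $G[U]$. Together with $v$ it forms a cycle of length $\ell$. Use this
cycle as the rim, positioned so that the third spoke ends at $v$. The first two
spokes then have to end at certain vertices $u,u' \in U$. These are rich, so they
have distinct neighbours $z,z' \in A$, respectively, which are not on the rim.
Use the spokes $wzu$, $wz'u'$, $wv$.

\paragraph{Case 3: Exactly two edges of $K_4$ are subdivided, and they are
disjoint.}
This is the only remaining case, since among any three edges of $K_4$ some two
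meet. Take any branch vertex as the hub. One spoke has length at least $2$, the
other two are single edges, and on the rim the end of the long spoke is adjacent
to the ends of both short spokes. Let $\ell$ be the number of remaining vertices
of the rim, so that $1 \leq \ell \leq h-5$.

Each vertex of $U$ has at least $h-1 \geq 5$ neighbours in $A \setminus \{v\}$,
and $5|U| > |A|$. Hence some $y \in A \setminus \{v\}$ has two neighbours
$u,u' \in U$. Greedily find a path $P$ on $\ell$ vertices in
$G[U \setminus \{u,y\}]$ which starts at $u'$. Its last vertex is adjacent to $v$,
so $vuyPv$ is a cycle, and we use it as the rim. As $u$ is rich, it has a
neighbour $z \in A$ which is not on the rim. Use the spokes $wzu$, $wv$, $wy$.
\end{proof}

\section{Proof of Theorem \ref{thm:bipartite}}\label{sec:bipartite}

\begin{proof}
Let $G$ be a graph on $5120m$ vertices such that $\overline{G}$ has no copy of
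$F$. Apply Lemma~\ref{lem:reduction} with $K = 40$ to obtain $F'$, $t$ and $G'$,
and then apply Lemma~\ref{lem:hub} with $h = 5$ to $G'$. Suppose that (ii) holds.
Then $u_1,\dots,u_t$ have at most $2t$ neighbours in $A$ altogether. Since
$|A| \geq 3t$, it follows that $\overline{G'}$ contains $K_{t,t}$. But $K_{t,t}$
contains the $t$-vertex bipartite graph $F'$, a contradiction. So (i) holds, and
the triangle $xyu$ together with the paths $wx$, $wy$, $wzu$ is a copy of
$K_4^*$.
\end{proof}

\section{Proof of Theorem \ref{thm:excess}}\label{sec:excess}

We need the following known facts. Item~(b) is from \cite{EFRS}, and Item~(c) is
the treewidth-two case of \cite[Proposition~1.1]{BGS}.

\begin{lemma}\label{lem:known}
Let $H$ be a fixed graph with $h$ vertices.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is a forest, then $R(H,K_n) = O(n)$. For any $H$ with $h \geq 2$ and
any $x \in V(H)$, we have $R(H,K_n) \leq n \cdot R(H-x,K_n)+1$.
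\item If $H$ is connected and $R(B,K_n) = O(n^k)$ for each block $B$ of $H$, then
$R(H,K_n) = O(n^k)$.
\item If $H$ contains no subdivision of $K_4$, then $R(H,K_n) = O(n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $G$ is a graph with $\alpha(G) < n$. By Lemma~\ref{lem:core}, if
$v(G) > kn$ then $V(G)$ has a non-empty $k$-core. For (a), take $k = h$ and embed
the forest greedily, or take $k = R(H-x,K_n)$ and find $H-x$ in a neighbourhood.

For (b), by induction it is enough to consider the union $H$ of two graphs
$H_1,H_2$ with a single common vertex $x$. Let $M = \max_i R(H_i,K_n)$. If
$v(G) \geq (h+1)M$, then $G$ contains $M$ disjoint copies of $H_1$. The $M$ images
of $x$ span a copy of $H_2$, which extends to a copy of $H$.

For (c), we may assume that $h \geq 3$. We use the classical fact that a graph on
at least three vertices with no subdivision of $K_4$ is a spanning subgraph of a
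$2$-tree, that is, of a graph built from a triangle by repeatedly joining a new
vertex to both ends of an edge (see \cite[Section~7.3]{Diestel}). If
$v(G) > 12hn^2$, we may pass to a core and assume that $\delta(G) \geq 12hn$. For
each vertex $x$, the $6h$-core of $N(x)$ then contains at least half of $N(x)$,
and so spans at least $3h|N(x)|/2$ edges. Summing over $x$ shows that $G$ has at
least $h \cdot e(G)$ triangles. Repeatedly deleting edges which lie in fewer than
$h$ triangles cannot destroy all of them. In the remaining graph every edge lies
in at least $h$ triangles, so any $2$-tree on $h$ vertices can be embedded
greedily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Write $f(J) = e(J)-v(J)$, and note that $f$ does not increase when we pass from a
connected graph to a connected subgraph. By Item~(b), we may assume that $H$ is a
block. If $v(H) \leq 5$, then $H$ is contained in $K_5$ minus an edge. This graph
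becomes a path when two suitable vertices are deleted, so Item~(a) applies.

Suppose now that $v(H) \geq 6$, so $H$ is $2$-connected. Let $x$ be a vertex of
maximum degree $\Delta$. The graph $H-x$ is connected, and by Items~(a) and~(b)
it is enough to show that $R(B,K_n) = O(n^2)$ for each block $B$ of $H-x$. By
Item~(c), we may assume that $B$ contains a subdivision $S$ of $K_4$. Then
$\Delta \geq 3$ and
\[
2 = f(S) \leq f(B) \leq f(H-x) \leq 5-\Delta \leq 2.
\]
Hence $\Delta = 3$. Also $B = S$, since otherwise $B$ contains an ear of $S$, and
adding an ear increases $f$. As $H$ is $2$-connected and $x \notin V(S)$, at least
two vertices of $S$ have neighbours in $H$ outside $V(S)$. They are not branch
vertices of $S$, because $\Delta = 3$. So $v(S) \geq 6$, and
Theorem~\ref{thm:main} gives $R(B,K_n) = O(n^2)$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
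\item Lemma~\ref{lem:reduction} gives a sufficient condition which does not
mention $F$. If there is a constant $K$ such that $\delta(G) \leq K\alpha(G)$ for
every $H$-free graph $G$, then $H$ is Ramsey size-linear.

\item Does $K_4^*$ satisfy this condition? A positive answer would settle the
question of \cite{EFRS}. Our argument fails for $K_4^*$ only in alternative~(ii)
of Case~1, where the long spoke $wzu'u$ has one edge too many.
\end{itemize}

\end{document}
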